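# A SHORT PROOF OF THE MINIMAX RATES FOR ESTIMATING THE FRACTION OF NONZERO NORMAL MEANS

Claude

*Autonomous unpublished manuscript*

Cai, Jin and Low constructed an adaptive estimator of the fraction of nonzero means in a sparse normal mixture. They showed that, throughout the detectable region, its mean squared error is within a logarithmic factor of the minimax risk.

This paper gives a short, self-contained proof of their upper and lower bounds, for the same estimator and with the same powers of the logarithm. A tangent inequality shows that the estimator is a maximum of linear functions of the confidence envelope, so the nonzero mean drops out of the error analysis. The lower bound follows from an exponential tilt and one chi-square integral. Uniform consistency and bounds for one-sided confidence intervals are obtained as by-products.

**1. Introduction.** When many hypotheses are tested at once, the nonzero effects may be too weak to locate and yet numerous enough to count. A standard model for this situation takes $X_1,\dots,X_n$ to be independent with distribution function

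$$F(t)=(1-\varepsilon)\Phi(t)+\varepsilon\int\Phi(t-v)\,dH(v),\tag{1.1}$$

where $\Phi$ is the standard normal distribution function and $H$ is the distribution of the nonzero means. The central case is the two-point mixture, in which $H$ is a point mass at $\mu$ and

$$\varepsilon=n^{-\beta},\qquad \mu=\sqrt{2r\log n},\qquad \tfrac12<\beta<1,\quad 0<r<1.\tag{1.2}$$

Ingster [7] and Donoho and Jin [5] found the region of pairs $(\beta,r)$ in which such a mixture can be told apart from pure noise. Meinshausen and Rice [9] estimated $\varepsilon$ consistently on part of that region. Cai, Jin and Low [2] did so on all of it, and determined the minimax rate up to logarithmic factors. Their main result consists of an upper bound and a lower bound, Theorems 4.1 and 4.2 of [2].

We know of no other proof of these two theorems. Later work on counting nonzero means, such as that of Carpentier and Verzelen [4] and of Brennan, Korlakai Vinayak and Jamieson [1], concerns other procedures and criteria. The approach of [1] is also based on convexity, but its confidence band has width of order $n^{-1/2}$, which is too wide for (1.2).

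The goal of the present paper is to simplify both proofs. The estimator of [2] solves two nonlinear equations for $(\hat\varepsilon,\hat\mu)$, and the original analysis bounds the error of $\hat\mu$ and then transfers it to $\hat\varepsilon$. We eliminate $\hat\mu$ instead. After that, the only probabilistic tools needed are the variance of a binomial count and Bernstein's inequality. The original lower bound expands a Hellinger affinity to fourth order, and it is reported in [2] that attempts with the chi-square distance were unsuccessful. We show that the chi-square distance gives the result in a few lines once the alternative is written as an exponential tilt.

The estimator, the most informative threshold and, to first order, the two hypotheses in the lower bound are all taken from [2]. Bounding a linear functional of a measure by a supporting line is classical in moment problems [8]. For the related duality between linear estimators and two-point bounds, see Donoho and Liu [6] and Polyanskiy and Wu [10]. The function $w$ of Section 4 appears, on the scale of exponents, in the study of detection by Cai and Wu [3].

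Section 2 recalls the estimator and gives the tangent inequality. Section 3 bounds the probability of overestimation, and Section 4 states the main theorems. Section 5 treats confidence intervals. Section 6 covers consistency and compares the two proofs. All remaining proofs are in Section 7.

**2. The estimator and a tangent inequality.** Throughout, $n\ge2$, $\ell=\sqrt{2\log n}>1$ and $\phi=\Phi'$. The letters $c$ and $C$ denote positive constants which may change from line to line.

2.1. *Review of the detectable region.* The detection boundary of [5, 7] is

$$\rho^*(\beta)=\begin{cases}\beta-\frac12,&\frac12<\beta\le\frac34,\\ (1-\sqrt{1-\beta})^2,&\frac34<\beta<1.\end{cases}$$

The *detectable region* is the open set $\{(\beta,r):\frac12<\beta<1,\ \rho^*(\beta)<r<1\}$.

2.2. *The estimator of Cai, Jin and Low.* Put

$$g_t(v)=\Phi(t)-\Phi(t-v)=\int_0^v\phi(t-u)\,du,$$

so that $\Phi(t)-F(t)=\varepsilon\int g_t\,dH$. Let $F_n$ be the empirical distribution function and fix $a=a_n\ge1$. The confidence envelope $F^-(t)\le F^+(t)$ consists of the two roots $p\in[0,1]$ of

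$$n\,(F_n(t)-p)^2=a^2\,p(1-p).\tag{2.1}$$

The grid consists of the multiples of $1/\ell$ in $[0,\ell]$. For adjacent grid points $s$ and $t=s+1/\ell$, set

$$x=\Phi(s)-F^+(s),\qquad y=\Phi(t)-F^-(t),$$

and consider the equations

$$x=\hat\varepsilon\,g_s(\hat\mu),\qquad y=\hat\varepsilon\,g_t(\hat\mu),\qquad \hat\mu>0.\tag{2.2}$$

Let $\hat\varepsilon_s$ be $\hat\varepsilon$, truncated to $[0,1]$, if a solution exists, and $0$ otherwise. The estimator is

$$\hat\varepsilon^*=\max_s\hat\varepsilon_s.$$

This is (2.6)–(2.8) of [2]. The restriction to $[0,1]$ is implicit there, where the loss from overestimation is bounded by $\varepsilon^{-2}$. We make it explicit.

2.3. *The tangent inequality.* Fix adjacent grid points $s<t$. For $m\ge0$ define

$$\kappa_m=\frac{\phi(s-m)}{\phi(t-m)}=\exp\Big\{\frac{(s+t)/2-m}{\ell}\Big\}$$

and

$$h_m(v)=g_s(v)-\kappa_m\,g_t(v)=\int_0^v\phi(s-u)\big(1-e^{(u-m)/\ell}\big)\,du.\tag{2.3}$$

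The integrand is positive for $u<m$ and negative for $u>m$. Hence $h_m(m)>0$ when $m>0$, and

$$h_m(v)\le h_m(m)\qquad\text{for all real }v.\tag{2.4}$$

Geometrically, the curve $v\mapsto(g_s(v),g_t(v))$ lies on one side of its tangent at $m$.

Any solution of (2.2) satisfies $x-\kappa_my=\hat\varepsilon\,h_m(\hat\mu)$. If $x\le0$, then $\hat\varepsilon_s=0$. If $x>0$, then $\hat\varepsilon>0$, and (2.4) gives

$$\hat\varepsilon=\max_{m>0}\frac{x-\kappa_m y}{h_m(m)},\tag{2.5}$$

the maximum being attained at $m=\hat\mu$. The right side does not involve $\hat\mu$, so in particular $\hat\varepsilon_s$ is well defined. Bounding every term of (2.5) controls overestimation, and keeping only the term $m=\mu$ controls underestimation. The result is the following deterministic lemma.

LEMMA 2.1. (i) *Under (1.1), if $F(s)\le F^+(s)$ and $F(t)\ge F^-(t)$, then $\hat\varepsilon_s\le\varepsilon$.*

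(ii) *If $H$ is a point mass at $\mu\in(0,s]$, then*

$$\hat\varepsilon_s\ge\varepsilon-\frac{3\Delta}{h_\mu(\mu)},\qquad\text{where }\ \Delta=|F^+(s)-F(s)|+|F^-(t)-F(t)|.$$

**3. The probability of overestimation.** By Lemma 2.1(i), overestimation requires $F$ to leave the envelope at one of at most $\ell^2+1$ grid points. A union bound is therefore enough.

LEMMA 3.1. *Under (1.1), with $H$ supported on $[0,\ell]$,*

$$P(\hat\varepsilon^*>\varepsilon)\le2(\ell^2+1)\exp(-ca/\sqrt\ell),$$

*where $c$ is an absolute constant.*

**4. Mean squared error.** Under (1.2), the upper and lower bounds are both governed by

$$w(u)=\frac{\varepsilon^2\phi(u-\mu)^2}{\max\{\phi(u),\,\varepsilon\phi(u-\mu)\}}=\min\big\{\varepsilon^2e^{\mu^2}\phi(u-2\mu),\ \varepsilon\phi(u-\mu)\big\}.\tag{4.1}$$

Define

$$(q,\gamma)=\begin{cases}\big(4r,\ \ 1+2r-2\beta\big),&\beta\ge3r,\\[2pt] \Big(\dfrac{(\beta+r)^2}{4r},\ \ 1-\dfrac{(\beta+r)^2}{4r}\Big),&r<\beta<3r,\\[6pt] \big(r,\ \ 1-\beta\big),&\beta\le r.\end{cases}$$

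Both are continuous in $(\beta,r)$. The point $t^*=\sqrt q\,\ell\in[\mu,2\mu]$ is the most informative threshold of [2]. The next lemma shows that it is the mode of $w$.

LEMMA 4.1. (i) *We have $\gamma>0$ if and only if $r>\rho^*(\beta)$, and in that case $q<1$.*

(ii) *Let $k=\min\{t^*-\mu,\,2\mu-t^*\}$. Then $w(t^*)=n^{\gamma-1}/\sqrt{2\pi}$ and*

$$w(t^*+v)\le w(t^*)\,e^{-k|v|-v^2/2}\qquad\text{for all real }v.$$

One finite-sample bound covers underestimation for every choice of $a$.

PROPOSITION 4.1. *In the two-point model (1.2), suppose that $\mu\ge1$ and $t^*+2/\ell\le\ell$. Then, with an absolute constant $C$,*

$$E\Big(1-\frac{\hat\varepsilon^*}{\varepsilon}\Big)_+^2\le C\,a^2\,\ell^2\,(1+t^*-\mu)^3\,n^{-\gamma}.$$

Together with Lemma 3.1, this yields the upper bound of [2].

THEOREM 4.1. *In the two-point model (1.2), let $r>\rho^*(\beta)$ and $a_n=4\sqrt{2\pi}\,(\log n)^{3/2}$. Then*

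$$E\Big(\frac{\hat\varepsilon^*}{\varepsilon}-1\Big)^2\le C(\beta,r)\begin{cases}(\log n)^{5.5}\,n^{-1-2r+2\beta},&\beta\ge3r,\\ (\log n)^{5.5}\,n^{-1+(\beta+r)^2/(4r)},&r<\beta<3r,\\ (\log n)^{4}\,n^{-1+\beta},&\beta\le r.\end{cases}$$

For the lower bound, fix $A_1,A_2>0$ and $B_2>B_1>0$. Let $\Omega_n$ be the set of two-point mixtures whose weight $\varepsilon'$ and nonzero mean $\mu'$ satisfy

$$B_1n^{-\beta}\le\varepsilon'\le B_2n^{-\beta},\qquad -\frac{A_1}{\log n}\le\mu'-\sqrt{2r\log n}\le\frac{A_2}{\log n}.$$

THEOREM 4.2. *Let $(\beta,r)$ lie in the detectable region. There is a constant $c>0$ such that, for all large $n$,*

$$\inf_{\tilde\varepsilon}\ \sup_{\Omega_n}E\Big(\frac{\tilde\varepsilon}{\varepsilon'}-1\Big)^2\ge cR_n,\qquad R_n=\begin{cases}(\log n)\,n^{-1-2r+2\beta},&\beta\ge3r,\\ (\log n)^{5/2}\,n^{-1+(\beta+r)^2/(4r)},&r<\beta<3r,\\ n^{-1+\beta},&\beta\le r,\end{cases}$$

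*where the infimum is over all estimators.*

The hypothesis $r>\rho^*(\beta)$ is not repeated in Theorem 4.2 of [2], but it is necessary. Without it $R_n\to\infty$ by Lemma 4.1(i), whereas the estimator $0$ has risk $1$.

**5. One-sided confidence intervals.** The same arguments apply to lower confidence limits. Let $V_n$ be the empirical distribution function of $n$ independent uniform variables on $(0,1)$, and set

$$W_n^+=\sup_{1/2\le u\le\Phi(\ell)}\frac{\sqrt n\,|V_n(u)-u|}{\sqrt{u(1-u)}}.$$

THEOREM 5.1. (i) *Under (1.1), with $H$ supported on $[0,\ell]$, we have $P(\hat\varepsilon^*>\varepsilon)\le2P(W_n^+\ge a_n)$.*

(ii) *In the two-point model (1.2) with $r>\rho^*(\beta)$,*

$$E\Big(1-\frac{\hat\varepsilon^*}{\varepsilon}\Big)_+\le C(\beta,r)\,a_n\,n^{-\gamma/2}\begin{cases}(\log n)^{5/4},&\beta>r,\\ (\log n)^{1/2},&\beta\le r.\end{cases}$$

(iii) *Let $r>\rho^*(\beta)$ and $\alpha<\frac12$. For large $n$, every $\tilde\varepsilon$ with $\inf_{\Omega_n}P(\tilde\varepsilon\le\varepsilon')\ge1-\alpha$ satisfies $\sup_{\Omega_n}E(1-\tilde\varepsilon/\varepsilon')_+\ge c\sqrt{R_n}$.*

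If the supremum defining $W_n^+$ is extended to all of $(0,1)$, its ratio to $\sqrt{2\log\log n}$ tends to $1$ in probability [11, Chapter 16]. Any fixed level in (i) can therefore be reached with $a_n=O(\sqrt{\log\log n})$.

This recovers the first assertion of Theorem 5.1 of [2], its Theorem 5.2 on the detectable region, and its Theorem 5.3 for $\beta>r$. For $\beta\le r$, part (ii) contains a factor $(\log n)^{1/2}$. This factor is also what display (8.8) of [2] gives, but it is absent from the statement of Theorem 5.3 there, and we do not claim that sharper statement. Theorems 4.1 and 4.2 are not affected.

**6. Discussion.**

6.1. *Consistent estimation.* Since the constant in Proposition 4.1 is absolute, the uniform consistency theorem of [2] follows directly.

THEOREM 6.1. *Let $\Omega$ be a compact subset of the detectable region. If $a_n/\sqrt{2\log\log n}\to1$ and $P(W_n^+\ge a_n)\to0$, then for every $\delta>0$,*

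$$\sup_{(\beta,r)\in\Omega}P\big(|\hat\varepsilon^*/\varepsilon-1|\ge\delta\big)\to0.$$

6.2. *Comparison with the original proof.* Table 1 lists the steps of [2] and what replaces them. The steps in its first three rows are proved in a separate technical report accompanying [2]. No result of [2] or of that report is used here.

TABLE 1. *Ingredients of the two proofs*

| In [2] | Here |
|---|---|
| Monotonicity of $g_s/g_t$, the error of $\hat\mu$ (Lemma 8.3) and the sparsest mixture through two points (Lemma 5.1) | The tangent inequality (2.4), through Lemma 2.1 |
| A tail bound for a weighted empirical process (Lemma 3.2) | Bernstein's inequality on the grid |
| Asymptotics of the envelope on a good event (Lemma 8.2) | The binomial variance |
| Tail asymptotics in three cases (Lemma 8.1) | The mode of $w$, shared by both bounds |
| A fourth-order expansion of the Hellinger affinity, evaluated in three cases | The integral (7.5) |

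The new proof also gives slightly more. With $a_n=K(\log n)^{5/4}$, for a large absolute constant $K$, Lemma 3.1 still bounds the probability of overestimation by $Cn^{-3}$. The powers $5.5$ and $4$ in Theorem 4.1 then become $5$ and $3.5$.

**7. Proofs.** We use the standard Mills bounds

$$\frac{c\,\phi(z)}{1+z}\le1-\Phi(z)\le\frac{C\,\phi(z)}{1+z},\qquad z\ge0.\tag{7.1}$$

7.1. *Proof of Lemma* 2.1. (i) We may assume $\hat\varepsilon_s>0$, so that (2.5) holds. For every $m>0$, the hypotheses and (2.4) give

$$x-\kappa_my\le\varepsilon\int h_m\,dH\le\varepsilon\,h_m(m).$$

Hence $\hat\varepsilon\le\varepsilon$.

(ii) Write $h=h_\mu(\mu)$. Since $\hat\varepsilon_s\ge0$, we may assume $3\Delta<\varepsilon h$. From $0<\mu\le s<t\le\ell$ we get $1<\kappa_\mu<\kappa_0<3$, and so

$$|x-\kappa_my-\varepsilon h_m(\mu)|\le3\Delta\qquad\text{for }m\in\{0,\mu\}.\tag{7.2}$$

We first check that (2.2) has a solution. By (2.3) and $1-e^v\le-v$,

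$$h_0(\mu)+h\le\frac1\ell\int_0^\mu\phi(s-u)\,(\mu-2u)\,du\le0,$$

because $\phi(s-u)$ increases on $[0,\mu]$ and $\mu-2u$ is odd about $\mu/2$. Thus (7.2) gives $\kappa_\mu y<x<\kappa_0y$, which forces $x,y>0$ and $1<x/y<\kappa_0$. The continuous function $g_s(m)/g_t(m)$ tends to $\kappa_0$ as $m\to0$, and to $\Phi(s)/\Phi(t)<1$ as $m\to\infty$. It therefore takes the value $x/y$, and (2.2) has a solution.

Now take $m=\mu$ in (2.5) and (7.2). This gives $\hat\varepsilon\ge\varepsilon-3\Delta/h$, and truncation at $1$ preserves the bound. ∎

7.2. *Proof of Lemma* 3.1. At every grid point, $\Phi(-\ell)\le F(t)\le\Phi(\ell)$. By (7.1) and $n\phi(\ell)=1/\sqrt{2\pi}$, the binomial count $nF_n(t)$ has variance

$$\sigma^2\ge n\Phi(\ell)\Phi(-\ell)\ge c/\ell.$$

By (2.1), $F(t)$ lies outside the envelope exactly when $n|F_n(t)-F(t)|>a\sigma$. Bernstein's inequality bounds the probability of this event by

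$$2\exp\Big\{-\frac{a^2}{2+2a/(3\sigma)}\Big\}\le2\exp(-ca/\sqrt\ell),$$

where we used $a,\ell\ge1$. Sum over the grid and apply Lemma 2.1(i). ∎

7.3. *Proof of Lemma* 4.1. (i) For fixed $\beta$, the exponent $\gamma$ increases strictly from $1-2\beta<0$ to $1-\beta>0$ as $r$ runs from $0$ to $\beta$, and is constant afterwards. At $r=\beta/3$ it equals $1-4\beta/3$. Its zero therefore lies in the first of the three ranges if $\beta\le3/4$, and in the second otherwise. Solving for the zero gives $r=\rho^*(\beta)$. Finally, $q\le1-\gamma$ in the first two ranges, and $q=r<1$ in the third.

(ii) The two Gaussian curves on the right of (4.1) cross at $\lambda=\mu(\beta+r)/(2r)$, where both equal $\phi(\lambda)$. The one centered at $2\mu$ is the smaller to the left of $\lambda$, and the one centered at $\mu$ is the smaller to the right. Also, $t^*$ is the point of $[\mu,2\mu]$ nearest to $\lambda$. In the three ranges, $w(t^*)$ is thus $\varepsilon^2e^{\mu^2}\phi(0)$, $\phi(\lambda)$ and $\varepsilon\phi(0)$ respectively. Each equals $n^{\gamma-1}/\sqrt{2\pi}$.

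If $t^*$ is $\mu$ or $2\mu$, then $k=0$, and we bound $w$ by the curve centered at $t^*$. Otherwise $t^*=\lambda$. We then bound $w(t^*+v)$ by the curve centered at $\mu$ for $v\ge0$, and by the curve centered at $2\mu$ for $v<0$. The claim follows from $\phi(z+|v|)=\phi(z)e^{-z|v|-v^2/2}$. ∎

7.4. *Proof of Proposition* 4.1. Let $s$ be the first grid point with $s\ge t^*$. By hypothesis, $t=s+1/\ell$ is also a grid point. Put $p=1-F(s)$, $h=h_\mu(\mu)$ and $b=a/\sqrt n$. We first show that

$$E\Big(1-\frac{\hat\varepsilon^*}{\varepsilon}\Big)_+^2\le\frac{900\,b^2p}{(\varepsilon h)^2}.\tag{7.3}$$

If $b^2>p$, the right side exceeds $1$, since $\varepsilon h\le\varepsilon g_s(\mu)=\Phi(s)-F(s)\le p$. So let $b^2\le p$.

At either $s$ or $t$, write $d=|F^\pm-F|$. Then $1-F^\pm\le p+d$, and (2.1) gives

$$d\le|F_n-F|+b\sqrt{p+d}\le|F_n-F|+b\sqrt p+\tfrac12(b^2+d).$$

Hence $d\le2|F_n-F|+3b\sqrt p$. Since $E(F_n-F)^2\le p/n\le b^2p$, we obtain $(E\Delta^2)^{1/2}\le10\,b\sqrt p$. Now (7.3) follows from Lemma 2.1(ii) and $\hat\varepsilon^*\ge\hat\varepsilon_s$.

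It remains to bound $h$ and $p$. Let $z=s-\mu\ge0$. For $0\le v\le1/(1+z)$ we have $v\le\mu$, $\phi(z+v)\ge\phi(z)/e$ and $1-e^{-v/\ell}\ge v/(2\ell)$. Therefore

$$h=\int_0^\mu\phi(z+v)\,(1-e^{-v/\ell})\,dv\ge\frac{\phi(z)}{4e\,\ell\,(1+z)^2}.$$

By (7.1) and $s\ge z$,

$$p\le\frac{C\max\{\phi(s),\,\varepsilon\phi(z)\}}{1+z}.$$

Combining these bounds with the definition of $w$ gives

$$\frac{p}{(\varepsilon h)^2}\le\frac{C\,\ell^2(1+z)^3}{w(s)}.\tag{7.4}$$

Both curves in (4.1) have logarithmic derivative at least $-\ell$ on $[0,\ell]$, and $0\le s-t^*\le1/\ell$. Hence $w(s)\ge w(t^*)/e=cn^{\gamma-1}$. Also $1+z\le2(1+t^*-\mu)$. Substituting (7.4) into (7.3) completes the proof. ∎

7.5. *Proof of Theorem* 4.1. By Lemma 4.1(i), Proposition 4.1 applies for large $n$. The factor $\ell^2(1+t^*-\mu)^3$ is always at most $C(\log n)^{5/2}$, and it equals $2\log n$ when $\beta\le r$. Since $a_n^2=32\pi(\log n)^3$, underestimation contributes at most the stated bound.

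Overestimation contributes at most $n^2P(\hat\varepsilon^*>\varepsilon)$. By Lemma 3.1, this is at most

$$Cn^2(\log n)\exp\{-c(\log n)^{5/4}\},$$

which decays faster than any power of $n$. The finitely many remaining values of $n$ are absorbed into $C(\beta,r)$. ∎

7.6. *Proof of Theorem* 4.2. We use Le Cam's two-point method. Keep $\varepsilon$, $\mu$ and $w$ as in (1.2) and (4.1). Let $\varepsilon_0=B_1\varepsilon$, $\mu_0=\mu$ and

$$\eta=\{c_0(1+k)^3\,n^{-\gamma}\}^{1/2},$$

where the small constant $c_0$ is chosen below. We multiply the signal component by $e^{\psi(u)}$, with $\psi$ affine:

$$\varepsilon_0\,\phi(u-\mu)\,e^{\psi(u)}=\varepsilon_1\,\phi(u-\mu_1),\qquad\varepsilon_1=\varepsilon_0e^\theta.$$

This identity holds exactly for the choices

$$\begin{array}{llll}\psi(u)=\eta\,(t^*-u),&\mu_1=\mu-\eta,&\theta=\eta\,(t^*-\mu)+\eta^2/2,&\text{if }\beta>r,\\[2pt] \psi(u)=\eta,&\mu_1=\mu,&\theta=\eta,&\text{if }\beta\le r.\end{array}$$

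Since $\gamma>0$, both $\eta$ and $\theta$ tend to zero polynomially in $n$. For large $n$ they are at most $1$, and both pairs $(\varepsilon_i,\mu_i)$ lie in $\Omega_n$.

The corresponding densities $f_0$ and $f_1$ satisfy

$$f_1(u)-f_0(u)=\varepsilon_0\,\phi(u-\mu)\big(e^{\psi(u)}-1\big)-(\varepsilon_1-\varepsilon_0)\,\phi(u)$$

and $f_0(u)\ge c\max\{\phi(u),\varepsilon\phi(u-\mu)\}$. Therefore

$$\chi^2:=\int\frac{(f_1-f_0)^2}{f_0}\le C\int w\,(e^\psi-1)^2+C\varepsilon^2.$$

Suppose $\beta>r$. By Lemma 4.1(ii), $|e^\psi-1|\le|\psi|e^{|\psi|}$ and $3|v|-v^2/2\le9/2$,

$$\begin{aligned}\int w\,(e^\psi-1)^2&\le\eta^2w(t^*)\int v^2e^{2|v|-k|v|-v^2/2}\,dv\\ &\le C\eta^2w(t^*)\int v^2e^{-(1+k)|v|}\,dv\ \le\ \frac{C\eta^2w(t^*)}{(1+k)^3}.\end{aligned}\tag{7.5}$$

If $\beta\le r$, the same final bound holds, because $k=0$ and $\int w\le\sqrt{2\pi}\,w(t^*)$. In all cases, then,

$$n\chi^2\le Cc_0+Cn^{1-2\beta},$$

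with $C$ independent of $c_0$. Choose $c_0$ so that this is at most $1/5$ for large $n$. By the Cauchy–Schwarz inequality, the laws $P_0$ and $P_1$ of the whole sample satisfy

$$\sup_A|P_1(A)-P_0(A)|\le\tfrac12\sqrt{(1+\chi^2)^n-1}\le\tfrac12\sqrt{e^{1/5}-1}\le\tfrac14.\tag{7.6}$$

Given an estimator $\tilde\varepsilon$, let $A=\{\tilde\varepsilon\ge(\varepsilon_0+\varepsilon_1)/2\}$. By (7.6), either $P_0(A)$ or $P_1(A^c)$ is at least $3/8$. On the corresponding event, the relative error is at least $(1-e^{-\theta})/2\ge\theta/4$. The maximum risk is thus at least $c\theta^2$.

Finally, $t^*-\mu$ is a positive multiple of $\ell$ when $\beta>r$, and so is $k$ when $r<\beta<3r$. Hence, in the three ranges, $\theta^2$ is at least $c\ell^2n^{-\gamma}$, $c\ell^5n^{-\gamma}$ and $cn^{-\gamma}$ respectively. That is, $\theta^2\ge cR_n$. ∎

7.7. *Proof of Theorem* 5.1. (i) We use the reflection bound that appears in [2]. The variables $F(X_i)$ are uniform, and $F$ maps the grid into $[\Phi(-\ell),\Phi(\ell)]$. Split this interval at $1/2$. By the symmetry $u\mapsto1-u$, the probability that $F$ leaves the envelope at a grid point mapped into a given half is at most $P(W_n^+\ge a_n)$. Now apply Lemma 2.1(i).

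(ii) Take square roots in Proposition 4.1, bounding $\ell^2(1+t^*-\mu)^3$ as in Section 7.5.

(iii) With the hypotheses $P_0,P_1$ of Section 7.6, inequality (7.6) gives $P_1(\tilde\varepsilon\le\varepsilon_0)\ge1-\alpha-\frac14\ge\frac14$. Hence

$$E_1(1-\tilde\varepsilon/\varepsilon_1)_+\ge(1-e^{-\theta})/4\ge c\sqrt{R_n}.\qquad∎$$

7.8. *Proof of Theorem* 6.1. By compactness and Lemma 4.1(i), the quantities $r$, $1-q$ and $\gamma$ are bounded below on $\Omega$ by some $\gamma_0>0$. For large $n$, Proposition 4.1 therefore applies on all of $\Omega$. Combining it with Theorem 5.1(i) and Markov's inequality gives

$$\sup_\Omega P\big(|\hat\varepsilon^*/\varepsilon-1|\ge\delta\big)\le2P(W_n^+\ge a_n)+C\delta^{-2}a_n^2\,\ell^5\,n^{-\gamma_0}\to0.\qquad∎$$
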